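\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Busemann's Inverse Problem in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em line system} in $\R^n$ is a family of properly embedded copies of $\R$ such that any two points lie on exactly one of them. Busemann proved that every line system in the plane consists of the geodesics of some metric. We show that this fails in every dimension $n\ge 3$, and that it fails even approximately: there is a continuous line system whose generic line is nowhere rectifiable, whichever continuous metric is used. We also show that a generic smooth line system in projective space is not the geodesic system of a continuous metric on any open set. Finally, we give a dual characterization of the line systems that come from metrics, and prove that finite obstructions do not suffice for it.
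\end{abstract}

\section{Introduction}
Let $\cL$ be a family of curves in $\R^n$, each of which is closed as a set and homeomorphic to $\R$, and suppose that any two points lie on exactly one curve. We call $\cL$ a {\em line system}. The straight lines are an example, and so are the geodesics of hyperbolic space. Does every line system arise from a metric? That is, can we always measure distances so that the shortest paths are precisely the arcs of the given curves? If not, can we at least make these arcs shortest up to a constant factor? The first question is the inverse problem for Busemann's {\em straight spaces}. No differentiability is asked of the metric, and this freedom is what makes a general positive answer possible in the plane.

The planar problem was solved by Busemann \cite{B39,B55}: every line system in $\R^2$ comes from a metric. The analogous statement for the projective plane is due to Skornyakov \cite{Sk}, see also \cite{B57}. \'Alvarez Paiva and Berck \cite{AB} showed that smooth reversible path geometries on surfaces locally come from smooth Finsler metrics. These constructions rely on the curves being hypersurfaces, and so they leave the case $n\ge 3$ open. In higher dimensions, work on the problem has concerned smooth solutions. Douglas \cite{D} found pairs of second order equations that have no smooth regular Lagrangian, see also \cite{AT}, and smooth Finsler metrizability can be expressed in terms of $2$-forms on the space of curves \cite{A,CMS}. These results do not exclude metrics that are merely continuous, and we know of no earlier answer in Busemann's generality.

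In this paper we answer both questions negatively for all $n\ge 3$. There is a line system whose curves cannot even be made rectifiable. Failure is also typical among smooth systems, and it can be produced by an arbitrarily small smooth bending of the straight lines inside a ball. We complement these results with a necessary and sufficient condition, valid in all dimensions, for a line system to come from a straight space.

\section{Preliminaries and Overview}
The members of a line system $\cL$ are called {\em lines}. The {\em segment} $[x,z]$ is the arc between $x$ and $z$ on their common line, and $[x,x]=\{x\}$. We say that $\cL$ is {\em continuous} if $[x,z]$ depends continuously on $(x,z)$ in the Hausdorff distance. A metric is {\em continuous} if it is a continuous function of its two arguments in the usual topology. For a symmetric function $f$ of two points we write
\[
\Delta f(x,y,z)=f(x,y)+f(y,z)-f(x,z).
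\]
A metric $\rho$ can be related to $\cL$ in two ways:
\begin{enumerate}[1)]
\item It is {\em additive} if $\Delta\rho(x,y,z)=0$ whenever $y\in[x,z]$.
\item It {\em realizes} $\cL$ if $\Delta\rho(x,y,z)=0$ exactly when $y\in[x,z]$.
\end{enumerate}
Both notions make sense for a metric on a subset of $\R^n$ as well. We call $\cL$ {\em straight} if it is realized by a metric on $\R^n$ which induces the usual topology and has compact closed balls. In the language of \cite{B55}, this says that $\cL$ is the system of geodesics of a straight $G$-space. The planar theorem reads as follows.

\begin{proposition}[{\cite[\S 11]{B55}}]
Every line system in $\R^2$ is straight.
\end{proposition}

Our main result shows how badly this fails in higher dimensions. Recall that the {\em $\rho$-length} of an arc is the supremum of $\sum_j\rho(x_{j-1},x_j)$ over all finite sequences of points taken in order along it.

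\begin{theorem}\label{thm:main}
For every $n\ge 3$ there is a continuous line system in $\R^n$ with the following property. If $\rho$ is any continuous metric on $\R^n$, then for all pairs $(x,z)$ outside a meagre subset of $\R^n\times\R^n$, every nondegenerate arc of the line through $x$ and $z$ has infinite $\rho$-length.
\end{theorem}

In particular this system is not straight. Moreover, there is no nonempty open set in which the lengths of its segments are within a constant factor of the distances between their ends. (For finite path systems this kind of approximation is studied in \cite{CL26}.)

The lines in Theorem~\ref{thm:main} are not smooth, but smoothness does not rescue Busemann's theorem. A {\em smooth line system} on a closed $n$-manifold $M$ consists of a circle bundle $F\to\Lambda$ over a closed $(2n-2)$-manifold and a smooth map $\pi:F\to M$ such that:
\begin{enumerate}[(S1)]
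\item $\pi$ immerses each fibre, and taking tangent lines gives a diffeomorphism from $F$ onto the projectivized tangent bundle $PTM$.
\item $\pi\times\pi$ is a diffeomorphism from the ordered pairs of distinct points in a common fibre onto the ordered pairs of distinct points of $M$.
\end{enumerate}
The lines are the images of the fibres, and the basic example is $\R P^n$ with its usual lines. We fix the bundle and give the maps $\pi$ the $C^\infty$ topology. A metric $\rho$ on an open set $O\subseteq M$ {\em locally realizes} the system if every point has a neighborhood $N\subseteq O$ with the following property: for every arc $\gamma\subseteq N$ of a line, with ends $x,z$, and every $y\in N$, we have $\Delta\rho(x,y,z)=0$ exactly when $y\in\gamma$. This holds whenever the lines are the geodesics of a $G$-space, since short geodesic arcs in a $G$-space are unique shortest paths.

\begin{theorem}\label{thm:generic}
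Let $n\ge 3$ and let $O\subseteq M$ be open and nonempty. The smooth line systems that are locally realized by some continuous metric on $O$ form a nowhere dense set.
\end{theorem}

Letting $O$ run over a countable base, we see that a generic smooth line system is not locally realized on any open set. The proof also gives:

\begin{corollary}\label{cor:ball}
For $n\ge 3$, the straight lines of $\R^n$ can be turned into a line system that is not straight by an arbitrarily $C^\infty$-small perturbation supported in any given ball.
\end{corollary}

One way to prove that a system is not realizable is to add up finitely many triangle inequalities and equalities until everything cancels. Such certificates are used for paths in graphs in \cite{Bo,CL,CCL}. They occur in line systems too, but they do not detect every failure.

\begin{theorem}\label{thm:finite}
There are continuous line systems $\cL_1$ and $\cL_2$ in $\R^3$, all of whose lines are polynomial curves, such that:
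\begin{enumerate}[(i)]
\item There is a set of six points on which no metric realizes $\cL_1$.
\item Every finite set carries a metric that realizes $\cL_2$, yet no continuous metric on $\R^3$ is additive for $\cL_2$.
\end{enumerate}
\end{theorem}

Note that part (i) rules out discontinuous metrics as well. Part (ii) tells us that a complete list of obstructions must allow limits of certificates. Let $E$ be the space of continuous symmetric functions on $\R^n\times\R^n$, with the topology of locally uniform convergence. The {\em basic inequalities} of $\cL$ are
\[
\Delta f(x,y,z)\ge 0\ \text{ for all }x,y,z,\qquad -\Delta f(x,y,z)\ge 0\ \text{ for }y\in[x,z].
\]
For $\lambda\in E^*$, the inequality $\lambda(f)\ge 0$ is {\em derivable} if $\lambda$ lies in the weak$^*$ closure of the finite nonnegative combinations of the left-hand sides above. Write $B_R$ and $S_R$ for the closed Euclidean ball and the sphere of radius $R$ about $0$.

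\begin{theorem}\label{thm:dual}
A line system in $\R^n$ is straight if and only if neither of the following holds.
\begin{enumerate}[(a)]
\item For some $x,y,z$ with $y\notin[x,z]$, the inequality $\Delta f(x,y,z)\le 0$ is derivable.
\item There is an $A>0$ such that for every $R>0$ the inequality
\[
\int f(0,x)\,d\nu(x)\le A\int f\,d\mu
\]
is derivable for some probability measures $\nu$ on $S_R$ and $\mu$ on $B_A\times B_A$.
\end{enumerate}
\end{theorem}

This is a Hahn--Banach criterion in the spirit of Sullivan \cite{Su}. It identifies all possible obstructions, but it is not an effective test. The other theorems are proved by exhibiting obstructions. For Theorem~\ref{thm:main} we zigzag between two families of lines and average the resulting triangle inequalities over translations. For Theorems~\ref{thm:generic} and~\ref{thm:finite}(ii) we average triangle inequalities against test functions, which recovers the classical $2$-form of a variational problem as a distribution.

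Section 3 contains the lemmas, Section 4 proves the results stated above, and Section 5 lists some open questions. The six-point certificate is given in Appendix~\ref{app}.

\section{Lemmas}
We begin with a family of line systems. Let $n\ge3$ and write the points of $\R^n$ as $(t,y,w)\in\R\times\C\times\R^{n-3}$. Given a continuous $\varphi:\R\to\R$, put $s(t)=t+i\varphi(t)$. Let $\cL_\varphi$ consist of the Euclidean lines that lie in hyperplanes $t=\text{const}$, together with the curves
\[
\ell_u(t)=\bigl(t,\ a+b\,s(t),\ c+et\bigr),\qquad u=(a,b,c,e)\in\C^2\times(\R^{n-3})^2 .
\]
Since $s$ is injective, two points with different values of $t$ determine a unique $u$. Two distinct points with the same value of $t$ lie on no common $\ell_u$. Hence $\cL_\varphi$ is a line system. Say that $\varphi$ is {\em flat} if
\[
\varphi(t+\lambda\delta)-(1-\lambda)\varphi(t)-\lambda\varphi(t+\delta)=o(|\delta|)\qquad\text{as }\delta\to0,
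\]
uniformly for $\lambda\in[0,1]$ and $t$ in compact sets. Every $C^1$ function is flat.

\begin{lemma}\label{lem:cont}
If $\varphi$ is flat, then $\cL_\varphi$ is continuous.
\end{lemma}
\begin{proof}
The segment from $(t,y,w)$ to $(t+\delta,y',w')$ is parametrized by
\[
\lambda\mapsto\bigl(t+\lambda\delta,\ y+\theta\cdot(y'-y),\ w+\lambda(w'-w)\bigr),\qquad \lambda\in[0,1],
\]
where $\theta=\lambda$ if $\delta=0$, and otherwise
\[
\theta=\frac{s(t+\lambda\delta)-s(t)}{s(t+\delta)-s(t)}
=\lambda+i\,\frac{\varphi(t+\lambda\delta)-(1-\lambda)\varphi(t)-\lambda\varphi(t+\delta)}{s(t+\delta)-s(t)} .
\]
The denominator has modulus at least $|\delta|$. So flatness makes $\theta$ a continuous function of $(t,\delta,\lambda)$, also at $\delta=0$.
\end{proof}

Flat functions can still be very rough. Examples like the next one go back to Zygmund \cite{Z}. We include the standard argument by Riesz products.

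\begin{lemma}\label{lem:zyg}
The function $\varphi(t)=\sum_{k\ge1}k^{-1/2}4^{-k}\sin(4^kt)$ is flat, and it has infinite variation on every nondegenerate interval.
\end{lemma}
\begin{proof}
On an interval of length $\delta>0$, the function $\sin(4^kt)$ differs from its linear interpolant by at most $\min(16^k\delta^2,2)$. So $\varphi$ differs from its linear interpolant by at most
\[
\delta\sum_{k\ge 1}k^{-1/2}\min\Bigl(4^k\delta,\ \frac{2}{4^k\delta}\Bigr).
\]
The minima have a sum that is bounded independently of $\delta$, and each of them tends to $0$ with $\delta$. As $k^{-1/2}\to0$, the whole expression is $o(\delta)$.

Suppose that $\varphi$ has finite variation on an interval of length $2\pi4^{-j}$. The terms with $k<j$ are smooth and the remaining terms have period $2\pi4^{-j}$. So $\varphi$ has finite variation $V$ on $[0,2\pi]$. Given $N$, put
\[
H=\sum_{k=1}^N\frac1k,\qquad c_k=(kH)^{-1/2},\qquad P(t)=\prod_{k=1}^N\bigl(1+ic_k\cos(4^kt)\bigr).
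\]
Then $|P|^2\le\exp(\sum c_k^2)=\exp(1)<4$. An integer has at most one representation $\sum\epsilon_k4^k$ with $\epsilon_k\in\{0,\pm1\}$. Therefore $\int_0^{2\pi}P(t)\cos(4^kt)\,dt$ equals $i\pi c_k$ for $k\le N$ and vanishes for $k>N$. Integrating by parts, and using the uniform convergence of the series for $\varphi$, we obtain
\[
2V\ge\Bigl|\int_0^{2\pi}P\,d\varphi\Bigr|=\pi\sum_{k=1}^Nc_kk^{-1/2}=\pi\sqrt H .
\]
This is false for large $N$.
\end{proof}

The next lemma is the heart of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:zigzag}
Let $\rho$ be a continuous metric on $\R^n$ and let $I$ be a compact nondegenerate interval. Suppose that the arcs $\ell_u(I)$ of $\cL_\varphi$ have $\rho$-length at most $K<\infty$ for all $u$ in some nonempty open set. Then $\varphi$ has finite variation on $I$.
\end{lemma}
\begin{proof}
Let $(a_0,b_0,c_0,e_0)$ lie in the open set, and put $R=2\max_I|s|$. For $z\in\C$ write
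\[
Q(t,z)=\bigl(t,\ a_0+z+b_0s(t),\ c_0+e_0t\bigr).
\]
For $r>0$ consider the two families of lines
\[
A_z(t)=Q(t,z),\qquad A'_z(t)=Q\bigl(t,z+rs(t)\bigr).
\]
Fix $r$ so small that both $A_z(I)$ and $A'_z(I)$ have length at most $K$ whenever $|z|\le4rR$. By compactness there is a $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
\rho\bigl(Q(t,z),Q(t,z')\bigr)\ge\kappa\qquad\text{if }t\in I,\ \ |z|,|z'|\le3rR,\ \ |z-z'|\ge rR .
\end{equation}

Take any $t_0<\dots<t_N$ in $I$, and set $h_j=s(t_j)-s(t_{j-1})$, so that $0<|h_j|\le R$. Define
\[
\alpha_j(z)=\rho\bigl(A_z(t_{j-1}),A_z(t_j)\bigr),\qquad \beta_j(z)=\rho\bigl(A'_z(t_{j-1}),A'_z(t_j)\bigr).
\]
Then $\sum_j(\alpha_j(z)+\beta_j(z))\le2K$ for $|z|\le4rR$.

Fix $j$. The line $A'_{z-rs(t_{j-1})}$ leads from $Q(t_{j-1},z)$ to $Q(t_j,z+rh_j)$, and the line $A_{z+rh_j}$ leads from there back to $Q(t_{j-1},z+rh_j)$. We repeat this move $m=\lceil R/|h_j|\rceil$ times. Since $R\le m|h_j|\le2R$, the triangle inequality and \eqref{eq:kappa} give, for $|z|\le rR$,
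\[
\kappa\le\sum_{l=0}^{m-1}\Bigl[\beta_j\bigl(z+lrh_j-rs(t_{j-1})\bigr)+\alpha_j\bigl(z+(l+1)rh_j\bigr)\Bigr].
\]
Each argument on the right is a translate of $z$ and has modulus at most $4rR$. Integrating over the disc $|z|\le rR$ and using $m\le2R/|h_j|$, we get
\[
\kappa\,\pi(rR)^2\,|h_j|\le2R\int_{|z|\le4rR}(\alpha_j+\beta_j).
\]
Summing over $j$ yields $\sum_j|h_j|\le64RK/\kappa$. The bound does not depend on the points $t_j$, so $s$, and with it $\varphi$, has finite variation on $I$.
\end{proof}

We turn to smooth families of curves. Let $U\subseteq\R^{2m}$ and $B\subseteq\R^m$ be open, let $J$ be an interval, and let $\rho$ be a continuous metric on $J\times B$. Consider curves $t\mapsto(t,x_t(u))$ indexed by $u\in U$, where each $x_t:U\to B$ is smooth. For $r<s$ put
\[
d_{rs}(x,x')=\rho\bigl((r,x),(s,x')\bigr).
\]
Call the pair $r,s$ {\em regular} if $(x_r,x_s)$ is a diffeomorphism from $U$ onto an open subset of $B\times B$. In that case distributions can be pulled back along this map, and we define
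\[
\omega_{rs}=\sum_{\alpha,\beta}\frac{\partial^2d_{rs}}{\partial x^\alpha\,\partial x'^\beta}(x_r,x_s)\ dx_r^\alpha\wedge dx_s^\beta .
\]
This is a $2$-form on $U$ whose coefficients are distributions. Write $V_t=\ker dx_t$. It is clear from the formula that $\omega_{rs}$ {\em vanishes on} $V_r$ and on $V_s$. By this we mean that $\omega_{rs}(X,X')=0$ if the smooth vector fields $X,X'$ both lie in $V_r$, or both lie in $V_s$. For smooth variational problems the following statement is the familiar invariance of the symplectic form, cf.\ \cite{A,CMS}. Here $\rho$ is only continuous.

\begin{lemma}\label{lem:form}
Let $r<s<t$, where the pairs $r,s$ and $s,t$ are regular. Suppose that
\[
d_{rt}(x_r,x_t)=d_{rs}(x_r,x_s)+d_{st}(x_s,x_t)
\]
throughout $U$. Then $\omega_{rs}=\omega_{st}$.
\end{lemma}
\begin{proof}
Fix $v\in\R^m$ and a test function $\psi\ge0$ on $U$. For small $|\varepsilon|$ put
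\[
G(\varepsilon)=\int_U\psi\cdot\bigl[d_{rs}(x_r,x_s+\varepsilon v)+d_{st}(x_s+\varepsilon v,x_t)\bigr]\,du .
\]
By the triangle inequality and the hypothesis, $G$ has a minimum at $0$. Use $(x_r,x_s)$ as variables of integration for the first summand, and $(x_s,x_t)$ for the second. In each integral the shift by $\varepsilon v$ can then be moved onto a smooth compactly supported factor. Hence $G$ is smooth, and
\[
0=G'(0)=\sum_\alpha v^\alpha\langle p_\alpha+q_\alpha,\psi\rangle,
\]
where $p_\alpha$ and $q_\alpha$ are the distributions
\[
p_\alpha=\frac{\partial d_{rs}}{\partial x'^\alpha}(x_r,x_s),\qquad q_\alpha=\frac{\partial d_{st}}{\partial x^\alpha}(x_s,x_t).
\]
Every test function is a difference of nonnegative ones, so $p_\alpha=-q_\alpha$. Since distributional derivatives commute, the exterior derivative of $\sum p_\alpha\,dx_s^\alpha$ is $\omega_{rs}$, and that of $\sum q_\alpha\,dx_s^\alpha$ is $-\omega_{st}$.
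\end{proof}

Finally, we need to know that smooth line systems can be perturbed.

\begin{lemma}\label{lem:open}
The maps $\pi$ that satisfy (S1) and (S2) form an open subset of $C^\infty(F,M)$.
\end{lemma}
\begin{proof}
Let $D$ be the closed manifold of ordered pairs of points in a common fibre of $F$. Let $\widetilde D$ be the real blow-up of $M\times M$ along the diagonal, in which the diagonal is replaced by $PTM$. Suppose that $\pi$ embeds every fibre, which is an open condition. Then $\pi\times\pi$ lifts to a smooth map $\Pi:D\to\widetilde D$. Indeed, in local coordinates with $u\in\Lambda$ and a fibre coordinate $\tau$,
\[
\pi(u,\tau')-\pi(u,\tau)=(\tau'-\tau)\,\xi,\qquad \xi=\int_0^1\partial_\tau\pi\bigl(u,\tau+\lambda(\tau'-\tau)\bigr)\,d\lambda,
\]
and near the diagonal $\Pi=(\pi(u,\tau),[\xi],(\tau'-\tau)\xi)$ with $\xi\neq0$. The formula shows that $\Pi$ depends continuously on $\pi$ and is transverse to $PTM$. The preimage of $PTM$ is the diagonal of $D$, and there $\Pi$ is the map in (S1). Consequently (S1) and (S2) hold together if and only if $\Pi$ is a diffeomorphism. Diffeomorphisms between closed manifolds form an open set.
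\end{proof}

\section{Proof of the Main Results}
We start with the system whose lines cannot be made rectifiable.

\begin{proof}{[Theorem~\ref{thm:main}]}
Take $\cL_\varphi$ with $\varphi$ as in Lemma~\ref{lem:zyg}. It is continuous by Lemma~\ref{lem:cont}. Let $\rho$ be a continuous metric. For an integer $K$ and a compact nondegenerate interval $I$ with rational ends, let $Z_{I,K}$ be the set of $u$ for which $\ell_u(I)$ has length at most $K$. Length is a supremum of continuous functions of $u$, so $Z_{I,K}$ is closed. By Lemmas~\ref{lem:zyg} and~\ref{lem:zigzag} its interior is empty. Hence the union $Z$ of these countably many sets is meagre, and for $u\notin Z$ every nondegenerate arc of $\ell_u$ has infinite length.

The map $(t,t',u)\mapsto(\ell_u(t),\ell_u(t'))$, defined for $t\ne t'$, is a homeomorphism onto a dense open subset of $\R^n\times\R^n$. So all pairs outside a meagre set lie on a line $\ell_u$ with $u\notin Z$.
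\end{proof}

\begin{proof}{[Theorem~\ref{thm:generic}]}
Put $m=n-1\ge2$. Choose a line $u_0\in\Lambda$ that meets $O$, and a chart $J\times B$ inside $O$ in which an arc of this line is a graph over $J$. After shrinking $J$, the nearby arcs are graphs $t\mapsto(t,x_t(u))$, for $u$ in a coordinate neighborhood $U$ of $u_0$. Thus $(t,u)$ are coordinates on an open subset of $F$, and $\pi(t,u)=(t,x_t(u))$. By (S2), the map $(x_r,x_s)$ is a local diffeomorphism whenever $r\neq s$. In particular each $V_t$ has rank $m$.

Call $\pi$ {\em obstructed} if these choices can be made so that, for some finite $T\subseteq J$, no nonzero alternating $2$-form on $T_{u_0}\Lambda$ vanishes on all the subspaces $V_t(u_0)$, $t\in T$. We prove that the obstructed systems are open and dense, and that they are not locally realized on $O$.

\medskip\noindent
{\it Openness:} By the implicit function theorem, the subspaces $V_t(u_0)$ for $t\in T$ depend continuously on $\pi$. The condition says that restricting forms to these subspaces is an injective linear map, and injectivity is an open condition.

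\medskip\noindent
{\it Density:} Take coordinates on $U$ with $u_0=0$. Let $N=\binom{2m}{2}$ and choose distinct $t_1,\dots,t_N\in J$. Let $\chi_j$ be bump functions on $J$ with disjoint supports and $\chi_j(t_j)=1$, and let $\chi$ be a bump function on $U$ that equals $1$ near $0$. For small $m\times2m$ matrices $C_1,\dots,C_N$, replace $x_t(u)$ by
\begin{equation}\label{eq:perturb}
x_t(u)+\chi(u)\sum_{j=1}^N\chi_j(t)\,C_ju ,
\end{equation}
and leave $\pi$ unchanged on the rest of $F$. By Lemma~\ref{lem:open} the result is a smooth line system. The perturbation adds $C_j$ to $dx_{t_j}(0)$. So the subspaces $V_{t_j}(0)$ can be prescribed independently, each within an open subset of the Grassmannian of $m$-planes in $\R^{2m}$.

Since $m\ge2$, the $m$-planes on which a given nonzero $2$-form vanishes are a proper algebraic subset of the Grassmannian, and hence are nowhere dense. Choose the subspaces one at a time. As long as some nonzero form vanishes on all those chosen so far, choose the next subspace so that this form does not vanish on it. Each such choice lowers the dimension of the space of surviving forms, which is initially $N$. So the final system is obstructed.

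\medskip\noindent
{\it Non-realizability:} Suppose that $\pi$ is obstructed and that a continuous metric $\rho$ on $O$ locally realizes it. Enlarge $T$ so that it has at least three elements, and so that for any three consecutive elements $r<s<t$ the arc of $u_0$ over $[r,t]$ lies in an open neighborhood as in the definition of local realization. Shrink $U$ so that these neighborhoods contain the corresponding arcs of all $u\in U$, and so that all consecutive pairs in $T$ are regular.

By Lemma~\ref{lem:form}, the forms $\omega_{rs}$ for consecutive $r,s\in T$ are all equal to a single form $\omega$, which therefore vanishes on $V_t$ for every $t\in T$. In smooth local frames of the bundles $V_t$, this is a homogeneous linear system for the coefficients of $\omega$. Its matrix is smooth in $u$ and injective at $u_0$, so it has a smooth left inverse near $u_0$. Hence $\omega=0$ near $u_0$.

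Fix consecutive $r<s<t$ in $T$. All mixed derivatives of $d_{rs}$ and $d_{st}$ now vanish on $N_r\times N_s$ and $N_s\times N_t$ respectively, where $N_r,N_s,N_t$ are small balls about $x_r(u_0),x_s(u_0),x_t(u_0)$. On these products we can write
\[
d_{rs}(x,x')=f_1(x)+g_1(x'),\qquad d_{st}(x',x'')=g_2(x')+f_2(x'').
\]
For $u$ near $u_0$, the point $x_s(u)$ minimizes $d_{rs}(x_r(u),\cdot)+d_{st}(\cdot,x_t(u))$, so it minimizes $g_1+g_2$ on $N_s$. Thus $g_1+g_2$ has the same value at $x_s(u)$ and at $x_s(u_0)$, which gives
\[
\Delta\rho\bigl((r,x_r(u_0)),\,(s,x_s(u)),\,(t,x_t(u_0))\bigr)=0 .
\]
As $x_s$ is a submersion, there are $u$ arbitrarily near $u_0$ with $x_s(u)\ne x_s(u_0)$. The middle point is then off the arc of $u_0$, a contradiction.
\end{proof}

\begin{proof}{[Corollary~\ref{cor:ball}]}
Apply \eqref{eq:perturb} to the usual lines of $\R P^n$, where $O$ is the interior of the given ball in the affine chart $\R^n$. Lines change only inside $O$. So each line not contained in the hyperplane at infinity still meets that hyperplane exactly once, and deleting the hyperplane leaves a line system in $\R^n$. If it were straight, its metric would locally realize an obstructed system on $O$.
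\end{proof}

\begin{proof}{[Theorem~\ref{thm:finite}]}
The system $\cL_1$ is $\cL_\varphi$ for a suitable polynomial $\varphi$, and it is continuous by Lemma~\ref{lem:cont}. The polynomial and the six points are given in Appendix~\ref{app}.

For part (ii), use coordinates $(t,y,z)\in\R^3$. Let $\cL_2$ consist of the Euclidean lines in the planes $t=\text{const}$ and the graphs of the solutions of
\[
\ddot y=0,\qquad \ddot z=y .
\]
Two points with different values of $t$ determine first $y$ and then $z$ uniquely, so $\cL_2$ is a line system. On a $t$-interval of length $\delta$, the function $z$ differs from its linear interpolant by at most $\delta^2\max|y|$. It follows that $\cL_2$ is continuous.

\medskip\noindent
{\it Finite sets:} For $t(p)=t(q)$ put $\rho_\varepsilon(p,q)=\varepsilon|p-q|$. For $t(p)<t(q)$ put
\[
\rho_\varepsilon(p,q)=\rho_\varepsilon(q,p)=\int_{t(p)}^{t(q)}\Bigl(1+\varepsilon^2\dot y^2+\varepsilon^3(\dot z^2+2yz)\Bigr)dt,
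\]
where the integral is taken along $[p,q]$. For distinct $p,q,r$, the quantity $\Delta\rho_\varepsilon(p,q,r)$ is a polynomial in $\varepsilon$, and it vanishes identically if $q\in[p,r]$. We claim that otherwise it is a nonzero polynomial whose lowest nonzero coefficient is positive. Assume that $t(p)\le t(r)$.

If $t(q)\notin[t(p),t(r)]$, the constant term is positive. If all three points have the same $t$, the claim is the strict Euclidean triangle inequality. If $t(p)<t(r)$ and $t(q)$ equals one of them, the constant term is zero and the coefficient of $\varepsilon$ is positive. In the remaining case $t(p)<t(q)<t(r)$. Let $(y,z)$ describe $[p,r]$, and let $(y+\xi,z+\eta)$ describe $[p,q]\cup[q,r]$. The functions $\xi,\eta$ vanish at both ends and are not both zero. The coefficients of $1$ and $\varepsilon$ vanish, and since $\dot y$ is constant, that of $\varepsilon^2$ is $\int\dot\xi^2$. If $\xi=0$, then the coefficient of $\varepsilon^3$ is
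\[
\int\bigl(\dot\eta^2+2\dot z\dot\eta+2y\eta\bigr)=\int\dot\eta^2>0,
\]
by integration by parts. This proves the claim. So on any finite set, $\rho_\varepsilon$ is a metric that realizes $\cL_2$ once $\varepsilon>0$ is small enough.

\medskip\noindent
{\it Continuous metrics:} Suppose that $\rho$ is a continuous additive metric. Index the graphs in $\cL_2$ by the space $U$ of real polynomials $P(\tau)$ of degree at most $3$, with $x_t(P)=(P''(t),P(t))$. Every pair of distinct times is regular, and $V_t$ is spanned by the constant vector fields $\tau-t$ and $(\tau-t)^3$.

Fix $r<s$ and let $\omega=\omega_{rs}$. By Lemma~\ref{lem:form} we have $\omega=\omega_{st}$ for all $t>s$, and so
\[
\omega\bigl(\tau-t,(\tau-t)^3\bigr)=0\qquad\text{for all }t>s .
\]
The left-hand side is a polynomial in $t$ whose coefficients are distributions, and its coefficient of $t^3$ is $-2\omega(1,\tau)$. Hence $\omega(1,\tau)=0$. In the linear coordinates $(y,z,y',z')=(x_r,x_s)$, the polynomials $1,\tau$ span the same plane as $\partial_z,\partial_{z'}$. Therefore $\partial_z\partial_{z'}d_{rs}=0$ on $\R^4$. Since $d_{rs}$ is continuous, all its mixed differences in $z$ and $z'$ vanish. With $p_t=(t,0,0)$ and $q_t=(t,0,1)$, this gives
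\[
\rho(p_r,p_s)+\rho(q_r,q_s)=\rho(p_r,q_s)+\rho(q_r,p_s).
\]
Letting $s$ decrease to $r$ we obtain $\rho(p_r,q_r)=0$, a contradiction.
\end{proof}

\begin{proof}{[Theorem~\ref{thm:dual}]}
Let $\mathcal K\subseteq E$ be the closed convex cone of functions that satisfy the basic inequalities. For $f\in\mathcal K$, the triples $(x,x,x)$ and $(x,y,x)$ show that $f(x,x)=0$ and $f\ge0$. By the bipolar theorem, an inequality is derivable if and only if it holds for all $f\in\mathcal K$.

If $\cL$ is straight, then its metric $\rho$ lies in $\mathcal K$. Condition (a) would contradict the fact that $\rho$ realizes $\cL$. Condition (b) would give a closed $\rho$-ball that meets every $S_R$, and such a ball is not compact.

Conversely, suppose that (a) and (b) both fail. For each triple with $y\notin[x,z]$ there is an $f\in\mathcal K$ with $\Delta f>0$ at that triple, and hence in a neighborhood of it. Countably many of these neighborhoods cover all such triples. Let $f_1,f_2,\dots$ be the corresponding functions, scaled so that $f_k\le1$ on $B_k\times B_k$. Then $g=\sum2^{-k}f_k$ lies in $\mathcal K$, and $\Delta g(x,y,z)>0$ whenever $y\notin[x,z]$. Taking $z=x$ shows that $g$ is a metric. So $g$ is a continuous metric that realizes $\cL$.

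It remains to make balls compact. Fix $A>0$, and choose $R$ for which no inequality as in (b) is derivable. In $C(S_R)\times C(B_A\times B_A)$ consider the open convex cone
\[
\Gamma=\{(g_1,g_2):\ \min g_1>A\max g_2\}.
\]
We claim that it contains $(f(0,\cdot),f)$ for some $f\in\mathcal K$. If not, the Hahn--Banach theorem gives signed measures $\nu,\mu$, not both zero, such that $\int g_1\,d\nu-A\int g_2\,d\mu$ is nonnegative on $\Gamma$ and nonpositive on all these pairs. The cone $\Gamma$ is stable under increasing $g_1$ and decreasing $g_2$, so $\nu,\mu\ge0$. Its closure contains the constant pairs $\pm(A,1)$, so $\nu$ and $\mu$ have the same mass. After normalizing we get a derivable inequality as in (b), contrary to the choice of $R$.

Apply the claim with $A=4^k$ and rescale. We obtain $R_k>0$ and $h_k\in\mathcal K$ with $h_k\le1$ on $B_{4^k}\times B_{4^k}$ and $h_k(0,\cdot)\ge4^k$ on $S_{R_k}$. Then
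\[
\rho=g+\sum_{k\ge1}2^{-k}h_k
\]
is a continuous metric that realizes $\cL$. If $|x|\ge R_k$, the segment $[0,x]$ meets $S_{R_k}$, and additivity gives $\rho(0,x)\ge2^k$. So closed $\rho$-balls are closed and bounded in the usual sense, and hence compact. On each of them the identity map from the usual topology to the $\rho$-topology is a continuous bijection from a compact space to a Hausdorff space, and thus a homeomorphism. Therefore $\rho$ induces the usual topology, and $\cL$ is straight.
\end{proof}

\section{Open Questions}
Busemann's theorem turns out to be special to dimension two, but the extent of its failure is not fully understood. The proof of Theorem~\ref{thm:main} needs a whole open set of short lines in order to zigzag, and this is why its conclusion is stated in terms of category.
\begin{open}
Does Theorem~\ref{thm:main} hold with ``of measure zero'' in place of ``meagre''? Is there an analogous system of closed curves in $\R P^3$?
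\end{open}
Theorem~\ref{thm:finite} shows that a failure may or may not be visible on a finite set. We do not know which of the two is typical.
\begin{open}
Consider a generic small smooth perturbation of the straight lines inside a ball of $\R^n$, $n\ge3$. Is there a finite set on which no metric realizes it?
\end{open}
Our perturbation argument uses the smooth structure, whereas the definition of a line system is purely topological.
\begin{open}
For $n\ge3$, can every continuous line system in $\R^n$ be approximated by continuous line systems that are not straight, in the sense of locally uniform convergence of segments?
\end{open}

\appendix
\section{A certificate on six points}\label{app}
Let $\varphi$ be a real polynomial with
\[
\varphi(0)=0,\quad\varphi(1)=3,\quad\varphi(2)=-1,\quad\varphi(3)=1,\quad\varphi(5)=0,
\]
and let $\cL_1=\cL_\varphi$ in $\R\times\C$. With $s=t+i\varphi(t)$, consider the four lines
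\[
\begin{aligned}
\ell_1&:\ y=5, &\qquad \ell_2&:\ y=5-(1+3i)s,\\
\ell_3&:\ y=-5+(1-3i)s, &\qquad \ell_4&:\ y=-5+(3-i)s .
\end{aligned}
\]
They meet in the following six distinct points.
\[
\begin{array}{c|cccccc}
\text{point}&p&p'&q&q'&r&r'\\ \hline
\text{lines}&\ell_1,\ell_2&\ell_3,\ell_4&\ell_1,\ell_3&\ell_2,\ell_4&\ell_1,\ell_4&\ell_2,\ell_3\\
t&0&0&1&2&3&5\\
s&0&0&1+3i&2-i&3+i&5\\
y&5&-5&5&-5i&5&-15i
\end{array}
\]
In order of increasing $t$, the four lines contain the triples
\[
(p,q,r),\qquad(p,q',r'),\qquad(p',q,r'),\qquad(p',q',r).
\]
These are alternate faces of an octahedron, a pattern known to be forbidden for unique shortest paths in graphs \cite{Bo}. Indeed, every symmetric function $\rho$ satisfies
\[
\begin{aligned}
&\Delta\rho(p,q,r)+\Delta\rho(p,q',r')+\Delta\rho(p',q,r')+\Delta\rho(p',q',r)\\
&\qquad=\Delta\rho(p,q',r)+\Delta\rho(p,q,r')+\Delta\rho(p',q',r')+\Delta\rho(p',q,r).
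\end{aligned}
\]
If $\rho$ is an additive metric on the six points, then the left-hand side is zero and each term on the right is nonnegative. So $\Delta\rho(p,q',r)=0$. But $q'\notin\ell_1$, and therefore $\rho$ does not realize $\cL_1$.

\end{document}
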